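\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\innr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Random Linear Codes Near Capacity at High Noise:\\ List Sizes Independent of the Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix any $\gamma>0$. We show that a random linear code over $\F_q$ whose rate is a $1-\gamma$ fraction of the list decoding capacity at radius $(1-1/q)(1-\eps)$ is, with high probability, list decodable at that radius with list size $O_\gamma(1/\eps^2)$. The implied constant does not depend on $q$. Once $q$ exceeds a constant multiple of $1/\eps^2$, the list size drops to the optimal $O_\gamma(1/\eps)$. Earlier bounds, beginning with that of Cheraghchi, Guruswami and Velingker, lose an unbounded factor in the rate or in the list size, unless $q=O(1/\eps)$ or $q$ is exponential in $1/\eps$.

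The proof cuts a candidate list into pieces that are evenly spread among affine subspaces. On each piece, we bound the exponential moment of the largest number of codewords sharing a symbol, by computing a second moment under a tilted measure.

We also show that every linear code of large dimension needs list size $\Omega(1/\eps^2)$ when $\eps\le 1/(7q)$, and when $4q\eps$ is the size of a proper subfield. Hence neither the bound $1/\eps^2$ nor the threshold $q\approx1/\eps^2$ can be improved in general.
\end{abstract}

\section{Introduction}

This paper concerns the trade-off between rate and list size for random linear codes when the fraction of errors is close to its limit $1-1/q$. The aim is a bound that has the right rate and the right list size simultaneously, whatever the relation between the field size and the noise.

A code $\cC\subseteq\F_q^n$ has rate $(\log_q|\cC|)/n$. It is \emph{$(\rho,L)$-list decodable} if no word has more than $L$ codewords within relative Hamming distance $\rho$. It has the stronger \emph{average-radius} form of this property if every set of more than $L$ codewords has average relative distance greater than $\rho$ from every word. A \emph{random linear code} of rate $R$ is the row space of a uniformly random $\lfloor Rn\rfloor\times n$ matrix over $\F_q$.

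We write the radius as $\rho=(1-1/q)(1-\eps)$. Bounded lists are impossible at rates above the capacity
\[
R^*_q(\eps):=1-h_q(\rho)=\Theta\Big(\frac{\eps\log(1+q\eps)}{\log q}\Big),
\]
where $h_q$ is the $q$-ary entropy function. Cheraghchi, Guruswami and Velingker \cite{CGV} proved that random linear codes attain list size $O(1/\eps^2)$ at rate $\Omega(\eps^2/(\log^3(q/\eps)\log q))$, with probability $0.99$. Our main theorem keeps this list size and raises the rate to any fixed fraction of capacity.

\begin{thm}[Main]\label{thm:main}
For every $\gamma\in(0,1)$ there is $C=C(\gamma)$ with the following property. For every $\eps\in(0,1)$ there are $n_0$ and $c>0$, depending only on $\gamma$ and $\eps$, such that for every prime power $q$ and every $n\ge n_0$, a random linear code in $\F_q^n$ of rate $(1-\gamma)R_q^*(\eps)$ satisfies the following with probability at least $1-q^{-cn}$.
\begin{enumerate}
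\item It is $((1-1/q)(1-\eps),\,C/\eps^2)$-list decodable, even in the average-radius sense.
\item If $q\ge C/\eps^2$, it is $((1-1/q)(1-\eps),\,C/\eps)$-list decodable.
\end{enumerate}
\end{thm}

When $q\eps$ is bounded, Theorem~\ref{thm:main} follows from a recent result of Yuan and Zhu \cite{YZ}. Our contribution is the rest of the range, where the capacity is asymptotic to $\eps\log_q(q\eps)$. There we prove the following explicit statement, without using \cite{YZ}.

\begin{thm}\label{thm:large}
For every $\gamma\in(0,1/2)$ there is $Q=Q(\gamma)$ with the following property. Let $q$ be a prime power and $\eps\in(0,1]$, and suppose that one of the following holds:
\[
\text{\rm(I)}\quad q\eps\ge Q\ \text{ and }\ L=\Big\lceil\frac{10^6}{\gamma^3\eps^2}\Big\rceil;
\qquad\qquad
\text{\rm(II)}\quad q\eps^2\ge Q\ \text{ and }\ L=\Big\lceil\frac{10^6}{\gamma^3\eps}\Big\rceil .
\]
Then a random linear code in $\F_q^n$ of rate at most $(1-2\gamma)\,\eps\log_q(q\eps)$ is $(1-\eps,L-1)$-list decodable with probability at least $1-q^{3L^2-\gamma\eps^2n}$.
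\end{thm}

List size $\Omega(1/\eps)$ is necessary in part 2 of Theorem~\ref{thm:main}, since a word can copy different codewords on different blocks of coordinates. The next result addresses the optimality of part 1.

\begin{thm}\label{thm:lower}
Suppose that either {\rm(a)} $0<\eps\le1/(7q)$, or {\rm(b)} $\eps=s/(4q)$, where $s$ is the size of a proper subfield of $\F_q$. Then every linear code over $\F_q$ of dimension at least $k_0(q,\eps)$ has at least $1/(200\eps^2)$ codewords in some Hamming ball of relative radius $(1-1/q)(1-\eps)$.
\end{thm}

Taking $s=\sqrt q$ in (b) gives $q=1/(16\eps^2)$. So the hypothesis on $q$ in part 2 of Theorem~\ref{thm:main} can be weakened by at most a constant factor. In the range (a), unrestricted random codes at half of capacity have list size $O((\log q)/(q\eps^2))$, so linearity costs a factor $\Omega(q/\log q)$.

We have not optimized the dependence on $\gamma$. We also do not determine the best list size for $1/q\ll\eps\ll1/\sqrt q$ over fields, such as prime fields, that have no subfield of a suitable size.

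\subsection{Related results}

One line of work keeps the list size small and loses in the rate. Following \cite{CGV}, Wootters \cite{Woo} obtained list size $O(1/\eps^2)$ at rate $\Omega(\eps^2/\log q)$. Rudra and Wootters \cite{RW14} reached rate
\[
\Omega\Big(\frac{\min\{\eps,q\eps^2\}}{\log q\,\log^5(1/\eps)}\Big),
\]
with list size $O(1/\eps^2)$ in general and $O(1/\eps)$ for $q=\Omega(1/\eps^2)$. In \cite{RW18} they asked whether, over large alphabets, rate $\Omega(\eps)$ is compatible with average-radius list size polynomial in $1/\eps$. They came within a factor $1-\gamma$ of the optimal rate, but with quasi-polynomial lists. Theorem~\ref{thm:main} gives the polynomial bound. Their question also has a list recovery version, which we do not treat.

A second line of work starts from a rate at additive distance $\eta$ from capacity. The list size $q^{O(1/\eta)}$ of Zyablov and Pinsker \cite{ZP} was reduced to $O_{q,\rho}(1/\eta)$ by Guruswami, H{\aa}stad and Kopparty \cite{GHK}. Li and Wootters \cite{LW} proved the bound $h_2(\rho)/\eta+2$ for $q=2$. Silas \cite{Sil} and Yuan and Zhu \cite{YZ} proved the bound $h_q(\rho)/\eta+O_{q,\rho}(1)$ for every $q$. The constants hidden here are not uniform in $q$ and $\rho$.

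Uniformity in $\rho$ was obtained by Kumar and Mon \cite{KM}, whose bound is $16q(h_q(\rho)/\eta+1)$. Building on their polynomial method, Yuan and Zhu proved an average-radius bound of at most $q/(\eta\ln q)$; see Proposition~\ref{prop:YZ}. At $\eta=\gamma R_q^*(\eps)$, this is of order
\[
\frac1{\gamma\eps^2}\cdot\frac{q\eps}{\log(1+q\eps)} .
\]
For fixed $\gamma$, Theorem~\ref{thm:main} removes the second factor. At $q\approx C/\eps^2$, for instance, it replaces $\eps^{-3}/\log(1/\eps)$ by $\eps^{-1}$, and the gap widens as $q$ grows.

Finally, list size $O(1/\eta)$ is known over very large fields. Alrabiah, Guo, Guruswami, Li and Zhang \cite{AGGLZ} use $q=2^{O(1/\eta^2)}$, and Goyal and Guruswami \cite{GG} use $q=2^{O(\log(1/\eta)/\eta)}$. For $\eta=\Theta(\eps)$, Theorem~\ref{thm:main} reduces this field size from exponential to quadratic.

\subsection{Proof technique}

A coordinate of a random linear code applies a random linear form to the messages. For a set $P$ of messages, let $N_P^*$ be the largest number of them that receive the same symbol. This bounds the agreement of $P$ with any received word at that coordinate. The proof of Theorem~\ref{thm:large} has three steps.

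\medskip\noindent\textbf{Step 1:} Bound the average of $N_P^*$, and of related functions, through exponential moments. The union bound costs only the affine dimension of $P$. This step is standard. It is used in \cite{RW18}, and is a dual form of the entropy criterion of Mosheiff, Resch, Ron-Zewi, Silas and Wootters \cite{MRRSW}.

\medskip\noindent\textbf{Step 2:} Decompose a bad list. We first show that half of it lies in dimension $O_\gamma(1/\eps)$. We then repeatedly take a densest subset of the points outside the span of the earlier choices. Passing to dense subsets is an idea from \cite{RW18}, and comparing $|P|-1$ with the affine dimension is familiar from the work of Srivastava \cite{Sri} and Chen and Zhang \cite{CZ} on folded Reed--Solomon codes.

A single piece may be too small to give a contradiction, so we keep all the pieces and split each agreement count at a threshold. The parts above the threshold are bounded one piece at a time. The parts below it are bounded together, by a stopping argument in the style of Hoffmann-J{\o}rgensen \cite{HJ}.

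\medskip\noindent\textbf{Step 3:} Prove the exponential moment bound for one piece. Averaging over bases of $P$ gives a binomial tail for the number of messages receiving any fixed symbol. However, a union bound over the $q$ symbols would ruin the estimate. A variance computation avoids this factor of $q$, but gives only a quadratic tail.

We obtain both benefits by computing the variance after forcing a random subset of a basis to receive the symbol. (Biased product measures on a basis also appear in \cite{Sil}, for fixed $q$.) The correlations this creates are governed by collinear triples, which we count by an entropy argument.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:tests} carries out Step 1. Section~\ref{sec:proof} carries out Step 2 and proves Theorems~\ref{thm:main} and~\ref{thm:large}, using a moment bound established in Section~\ref{sec:moment}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The results we quote are stated in the appendix.

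\medskip\noindent\textbf{Notation.}
We write $z_+=\max\{z,0\}$. The notation $f\lesssim g$ hides a factor that depends only on $\gamma$, and not on the choice of $Q$. The \emph{agreement} of two words is the fraction of coordinates where they are equal.

We identify a message $v\in\F_q^k$ with the \emph{point} $(v,1)\in\F_q^{k+1}$. Rank, span and basis always refer to these vectors. Thus distinct points are linearly independent, and $\rk P-1$ is the affine dimension of a nonempty set $P$. A \emph{line} is the set of points in the span of two distinct points. A pair $\xi=(x,y)\in\F_q^k\times\F_q$ defines a linear form on $\F_q^{k+1}$, whose value at the point $v$ is $\xi(v)=\innr{x,v}-y$. Put
\[
N_P(\xi)=|\{v\in P:\xi(v)=0\}|,\qquad N_P^*(x)=\max_{y\in\F_q}N_P(x,y).
\]
In expectations, $x$ and $\xi$ are uniform. In particular, $\E_x\sum_yF(x,y)=q\,\E_\xi F(\xi)$.

\section{A criterion based on exponential moments}\label{sec:tests}

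In this section we fix the parameters and isolate the only property of the random code that we need. Take $\gamma,q,\eps,L$ as in Theorem~\ref{thm:large}, and set
\begin{gather*}
\lambda=\ln(q\eps),\qquad r=(1-\gamma)\eps\lambda,\qquad \nu=(1-\gamma/4)\lambda,\\
\delta=\frac{\gamma^2}{5000},\qquad T=\delta\eps L,\qquad d_0=\frac{32}{\gamma\eps},\qquad \ell=\frac2{\gamma\eps}.
\end{gather*}
The constant $Q$ is chosen last. Since $\lambda\ge\ln Q$, we may assume that $\lambda$ exceeds any given function of $\gamma$. For large $Q$ we have
\begin{equation}\label{eq:par}
\frac r\nu\le\Big(1-\frac{3\gamma}4\Big)\eps,\qquad
T\ge\max\Big\{4,\frac{4L}q\Big\},\qquad
\min\Big\{1,\frac Lq\Big\}\le\frac{\gamma\eps T}{88}.
\end{equation}
For the last inequality, use $T\ge200/(\gamma\eps)$ in case (I), and $L/q=T/(\delta\eps q)\le\eps T/(\delta Q)$ in case (II).

Let $x_1,\dots,x_n\in\F_q^k$ be the columns of the generator matrix, and write $\hE g=\frac1n\sum_jg(x_j)$.

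\begin{defn}
Let $P$ be a nonempty set of at most $L$ points. The \emph{tests} of $P$ are the following functions of $x$:
\begin{enumerate}
\item[(a)] $\lambda N_P^*$;
\item[(b)] $(\nu/K)(N_P^*-t)_+$, where $K$ is a ratio of two integers in $[1,L]$ and $t\in\{T,\,4K+4|P|/q\}$;
\item[(c)] $(\lambda/T)\max_y\sum_i\min\{N_{P_i}(x,y),T\}$, where the sets $P_i$ partition $P$.
\end{enumerate}
The generator matrix is \emph{typical} if, for every such $P$ and every test $g$ of $P$,
\begin{equation}\label{eq:test}
\hE g\le r(\rk P-1)+\ln\E e^{g}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:typical}
If $k\le(1-2\gamma)\eps\log_q(q\eps)\,n$, then a uniformly random generator matrix is typical with probability at least $1-q^{3L^2-\gamma\eps^2n}$.
\end{lem}

\begin{proof}
Let $v_0,\dots,v_m$ be a basis of $P$. If $m=0$, the tests are constant and \eqref{eq:test} holds. Otherwise the differences $z_i=v_i-v_0\in\F_q^k$ are linearly independent. Since each test maximizes over $y$, it has the form
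\[
g(x)=G(\innr{x,z_1},\dots,\innr{x,z_m}).
\]
The function $G$ is determined by $|P|$, by $m$, by the coordinates of the points of $P$ in the basis, and by the choice of test. There are therefore at most $L^2q^{L^2}(1+2L^2+L^L)\le q^{3L^2}$ possibilities for $G$.

For fixed $G$ and $z_1,\dots,z_m$, Markov's inequality applied to $\prod_je^{g(x_j)}$ shows that \eqref{eq:test} fails with probability at most $e^{-rmn}$. There are at most $q^{km}$ choices of the $z_i$, and $q^{km}e^{-rmn}\le e^{-\gamma\eps\lambda n}$. Finally, $\ln q=\lambda+\ln(1/\eps)\le\lambda/\eps$, so $e^{-\gamma\eps\lambda n}\le q^{-\gamma\eps^2n}$.
\end{proof}

Call a set $\Lambda$ of $L$ points a \emph{bad list} if some word has agreement at least $\eps$ with the encoding of every $v\in\Lambda$. Every subset $P$ of a bad list satisfies
\begin{equation}\label{eq:bad}
\hE N_P^*\ge\eps|P|.
\end{equation}

\begin{lem}\label{lem:basic}
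Suppose the generator matrix is typical and $\Lambda$ is a bad list. Then every line contains at most $\ell$ points of $\Lambda$, and $\rk\Lambda\le\ell(\ln q)/\lambda$.
\end{lem}

\begin{proof}
For $u\ne v$ we have $N^*_{\{u,v\}}(x)=1+\one[\innr{x,u}=\innr{x,v}]$. Test (a) thus shows that the encodings of $u$ and $v$ have agreement at most $(r+\eps)/\lambda\le(1-\gamma/2)\eps$. Let $P\subseteq\Lambda$ lie on the line through $u$ and $v$. At a coordinate where these two encodings differ, $N_P^*\le1$. By \eqref{eq:bad}, $\eps|P|\le(1-\gamma/2)\eps|P|+1$, so $|P|\le\ell$.

Next let $B$ be a basis of $\Lambda$, of size $d$. Then $N_B$ is binomial with parameters $d$ and $1/q$, so $\E e^{\lambda N_B^*}\le q(1+\eps)^d$. Test (a) and \eqref{eq:bad} give $\eps\lambda d\le(r+\eps)d+\ln q$, which yields the rank bound.
\end{proof}

\section{Proof of the list decoding result}\label{sec:proof}

We now show that a typical generator matrix has no bad list. The main tool is the following estimate, which is proved in Section~\ref{sec:moment}.

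\begin{thm}[Exponential moment bound]\label{thm:moment}
Assume $\lambda=\ln(q\eps)$ is large enough in terms of $\gamma$. Let $P$ be a set of $p\ge1$ points of rank $d$, with at most $h$ points on any line, where $h\ge2$. Let $K\ge1$ and $t\ge\max\{4,4p/q\}$, and suppose every nonempty $A\subseteq P$ satisfies
\begin{equation}\label{eq:spread}
|A|\le K\rk A\qquad\text{and}\qquad|A|\le t/2+K(\rk A-1).
\end{equation}
Put $\tilde p=\min\{p,p^2/q\}$ and $V=\tilde p+\eps^2p^2+\eps ph(2+\log_hp)$. Then
\[
\E\exp\Big(\frac\nu K(N_P^*-t)_+\Big)\le1+\frac{8\lambda\tilde p}{Kt}+\frac{e^{\eps d}\,V}{\lambda(t+K)^2}.
\]
\end{thm}

Until the end of the proof of Theorem~\ref{thm:large}, assume that the generator matrix is typical and that $\Lambda$ is a bad list.

\subsection{Reducing the rank}

\begin{lem}\label{lem:rank}
There is $\Lambda'\subseteq\Lambda$ with $|\Lambda'|\ge L/2$ and $\rk\Lambda'\le d_0$.
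\end{lem}

\begin{proof}
In case (II) we have $\ln q\le2\lambda$, so $\Lambda'=\Lambda$ works by Lemma~\ref{lem:basic}. Assume case (I), and note that $\log_\ell L\lesssim1$.

\begin{claim}\label{clm:bases}
If a subset of $\Lambda$ of rank $d\ge d_0$ has $K$ disjoint bases, then $Kd^2\le d_0/\eps^2$.
\end{claim}

\begin{proof}
Let $P$ be the union of the bases, so that $p=Kd$, and put $s=\eps d\ge1$. Each $A\subseteq P$ meets each basis in at most $\rk A$ points. Hence Theorem~\ref{thm:moment} applies with $t=4K+4p/q$ and $h=\ell$. For these values, $t=p(4/d+4/q)\le\gamma\eps p/4$ and $V\lesssim p+\eps^2p^2$.

Let $\cE$ be the expectation in that theorem. By \eqref{eq:bad}, test (b) and \eqref{eq:par},
\[
\eps p\le t+\frac K\nu(rd+\ln\cE)\le\Big(1-\frac\gamma2\Big)\eps p+\frac K\nu\ln\cE .
\]
Thus $\ln\cE\ge\gamma\nu s/2\ge\gamma\lambda s/3$.

If the claim fails, then $\eps^2p>d_0/d\ge1/s$. It follows that $p/K^2=s^2/(\eps^2p)\le s^3$. Also $\eps^2p^2/K^2=s^2$. Theorem~\ref{thm:moment} now gives $\cE\lesssim\lambda s^3e^s$, so
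\[
\gamma\lambda s/3\le\ln\lambda+4s+O_\gamma(1).
\]
For large $\lambda$, this is false for every $s\ge1$.
\end{proof}

Set $\Lambda_1=\Lambda$. For $K=2,4,8,\dots$, let $\Lambda_K$ maximize $|A|-K\rk A$ over all $A\subseteq\Lambda_{K/2}$. Write $d_K=\rk\Lambda_K$. Every $A\subseteq\Lambda_K$ satisfies $|\Lambda_K\setminus A|\ge K(d_K-\rk A)$. By Proposition~\ref{prop:edmonds}(2), $\Lambda_K$ has $K$ disjoint bases. Comparing $\Lambda_{2K}$ with the competitor $\Lambda_K$ also gives
\[
|\Lambda_K|-|\Lambda_{2K}|\le2Kd_K.
\]

The sets $\Lambda_K$ are eventually empty. Let $\Lambda'$ be the first one of rank less than $d_0$. For each earlier $K$, Claim~\ref{clm:bases} gives $K\le1/(\eps^2d_0)$ and $Kd_K\le\sqrt{Kd_0}/\eps$. Summing over these powers of two,
\[
L-|\Lambda'|\le\frac{2}{1-2^{-1/2}}\cdot\frac1{\eps^2}\le\frac7{\eps^2}\le\frac L2.\qedhere
\]
\end{proof}

\subsection{Decomposition into spread pieces}

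Define the \emph{density} of a set $A$ of at least two points as $(|A|-1)/(\rk A-1)$. A singleton has density $1$.

Let $d=\rk\Lambda'$ and $W_0=\{0\}$. At step $i$, choose a nonempty subset $P_i$ of $\Lambda'\setminus W_{i-1}$ of maximum density, call this density $K_i$, and put $W_i=W_{i-1}+\spn P_i$. Write $s_i=\sum_{j\le i}\rk P_j$, and stop at the first index $m$ with $s_m\ge d$. Every step is possible, because $\dim W_{i-1}\le s_{i-1}<d$.

We have $K_1\ge\dots\ge K_m\ge1$. Moreover, every nonempty $A\subseteq\Lambda'\setminus W_{i-1}$ satisfies
\begin{equation}\label{eq:dens}
|A|\le1+K_i(\rk A-1)\le K_i\rk A .
\end{equation}

\begin{lem}\label{lem:cover}
The total size $M=\sum_i|P_i|$ is at least $L/16$.
\end{lem}

\begin{proof}
Define the nonincreasing function $\kappa$ on $\{1,\dots,s_m\}$ by $\kappa(s)=K_i$ for $s_{i-1}<s\le s_i$. Since $|P_i|\ge K_i\rk P_i/2$, we have $\sum_s\kappa(s)\le2M$.

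For $v\in\Lambda'$, let $i(v)$ be the largest $i\le m$ with $v\notin W_{i-1}$. The points with $i(v)\le i$ have rank at most $s_i$. Indeed, they lie in $W_i$ if $i<m$, and $s_m\ge d$.

For $j\ge0$, let $A_j=\{v:2^j\le s_{i(v)}<2^{j+1}\}$. A nonempty $A_j$ has rank less than $2^{j+1}$, and it avoids $W_{i-1}$ for the first $i$ with $s_i\ge2^j$. By \eqref{eq:dens}, $|A_j|\le2^{j+1}\kappa(2^j)$. Therefore
\[
\frac L2\le|\Lambda'|\le\sum_{j:\,2^j\le s_m}2^{j+1}\kappa(2^j)\le4\sum_s\kappa(s)\le8M.\qedhere
\]
\end{proof}

The next two lemmas bound the agreement of the pieces above and below the threshold $T$.

\begin{lem}\label{lem:above}
For each $i$, we have $\hE(N_{P_i}^*-T)_+\le(1-\gamma/2)\eps|P_i|$.
\end{lem}

\begin{proof}
Write $P=P_i$, $p=|P|$ and $K=K_i$. By \eqref{eq:par} and \eqref{eq:dens}, Theorem~\ref{thm:moment} applies with $t=T$.

In case (I), take $h=\ell$. Then $h\le T$ and $\log_hp\lesssim1$. In case (II), take $h=K+1$, which is valid by \eqref{eq:dens}. Then $\log_hp\le\log_2L\lesssim\lambda$, because $1/\eps\le q\eps$. In both cases, $\tilde p\le\gamma\eps pT/88$ and $\eps^2p^2\le\eps pT/\delta$. Consequently
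\[
V\lesssim\lambda\eps p\,(T+K).
\]
Apply test (b), Theorem~\ref{thm:moment} and $\ln(1+z)\le z$. Since $K(\rk P-1)\le p$, $\nu\ge3\lambda/4$ and $\rk P\le d_0$, we get
\[
\hE(N_P^*-T)_+\le\frac{rp}\nu+\frac{11\tilde p}T+\frac{2e^{\eps d_0}V}{\lambda^2(T+K)} .
\]
The first term is at most $(1-3\gamma/4)\eps p$, and the second is at most $\gamma\eps p/8$. The third is $\lesssim\eps p/\lambda$, hence at most $\gamma\eps p/8$ for large $\lambda$.
\end{proof}

\begin{lem}\label{lem:below}
Let $F(\xi)=\sum_i\min\{N_{P_i}(\xi),T\}$ and $F^*(x)=\max_yF(x,y)$. Then $\hE F^*\le\gamma\eps M/8$.
\end{lem}

\begin{proof}
Write $f_i=\min\{N_{P_i},T\}$ and $P=\bigcup_iP_i$. Let $\mathcal F_i$ be the $\sigma$-field generated by the restriction of $\xi$ to $W_i$. Then $N_{P_i}$ is $\mathcal F_i$-measurable. Since $P_i$ avoids $W_{i-1}$, we have $\E[N_{P_i}\mid\mathcal F_{i-1}]=|P_i|/q$. By convexity of the exponential on $[0,\lambda]$,
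\begin{equation}\label{eq:step}
\E\big[e^{\lambda f_i/T}\mid\mathcal F_{i-1}\big]\le1+\frac{e^\lambda|P_i|}{qT}\le e^{\eps|P_i|/T}.
\end{equation}

If $N_P\le T$, then $F\le T$. Otherwise, let $\tau$ be the first $i$ with $N_{P_1}+\dots+N_{P_i}>T$. Then $f_1+\dots+f_\tau\le2T$. The event $\{\tau=i\}$ lies in $\mathcal F_i$, so on this event we may apply \eqref{eq:step} to all later steps. Using $\eps M/T\le1/\delta$, we obtain
\[
\E\big[e^{\lambda F/T}\one[N_P>T]\big]\le e^{2\lambda+1/\delta}\Pr[N_P>T].
\]
By Lemma~\ref{lem:second} below with $S=\emptyset$, and by \eqref{eq:par},
\[
q\Pr[N_P>T]\le\frac{4\min\{M,M^2/q\}}{T^2}\le\frac{\eps M}T\le\frac1\delta .
\]
Summing over $y$ gives $\E e^{\lambda F^*/T}\le e^\lambda+e^{2\lambda+1/\delta}/\delta\lesssim e^{2\lambda}$. For large $\lambda$, test (c) now yields
\[
\hE F^*\le\frac T\lambda\big(rd_0+2\lambda+O_\gamma(1)\big)\le\frac{35T}\gamma\le\frac{\gamma\eps L}{128}\le\frac{\gamma\eps M}8,
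\]
where the last step is Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof (of Theorem~\ref{thm:large})]
Let $(y_1,\dots,y_n)$ be a word witnessing that $\Lambda$ is bad. By Lemmas~\ref{lem:above} and~\ref{lem:below},
\[
\eps M\le\frac1n\sum_{j=1}^n\sum_{i=1}^mN_{P_i}(x_j,y_j)
\le\hE F^*+\sum_{i=1}^m\hE(N_{P_i}^*-T)_+\le\Big(1-\frac{3\gamma}8\Big)\eps M.
\]
This is a contradiction. So a typical matrix has no bad list, and Lemma~\ref{lem:typical} completes the proof.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Put $a=\eps+(1-\eps)/q$ and $D=R_q^*(\eps)\ln q$. The radius in the theorem is $1-a\le1-\eps$, and
\[
D=a\ln(qa)+(1-a)\ln(1-\eps)=\Big(1-\frac1q\Big)\int_0^\eps\ln\Big(1+\frac{qz}{1-z}\Big)\,dz .
\]
It follows that
\begin{equation}\label{eq:cap}
\frac\eps4\ln\Big(1+\frac{q\eps}2\Big)\le D\le\Big(\eps+\frac1q\Big)\ln(1+q\eps).
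\end{equation}
Let $\eps'=(1-\gamma/4)\eps$. By the upper bound in \eqref{eq:cap}, there is $Q'\ge2Q(\gamma/8)$, depending only on $\gamma$, such that $q\eps\ge Q'$ implies
\[
(1-\gamma)D\le(1-\gamma/4)\,\eps'\ln(q\eps').
\]

Suppose first that $q\eps\ge Q'$. Apply Theorem~\ref{thm:large}(I), with parameter $\gamma/8$, at each agreement $\eps_i=2^i\eps'\le1$, $i\ge0$. With the required probability, for every word and every $i$, the number of codewords having agreement in $[\eps_i,2\eps_i)$ with that word is $\lesssim1/\eps_i^2$. So the agreements that are at least $\eps'$ have sum $\lesssim\sum_i1/\eps_i\lesssim1/\eps$.

Any set of more than $C/\eps^2$ codewords therefore has average agreement at most $\eps'+O_\gamma(\eps/C)$ with the word. This is less than $\eps$ for large $C$, which proves part 1 in this range. If $q\ge C/\eps^2$ with $C\ge Q'$, then $q\eps\ge Q'$ and $q\eps'^2\ge Q(\gamma/8)$. Theorem~\ref{thm:large}(II) at agreement $\eps'$ then gives part 2.

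Now suppose that $q\eps<Q'$. The lower bound in \eqref{eq:cap} gives $q\eps^2\lesssim D$. The generator matrix has full rank except with probability at most $q^{k-n}$, and conditioned on this its row space is uniform. Proposition~\ref{prop:YZ} with $\eta=\gamma R_q^*(\eps)$ gives average-radius list size at most $q/(\gamma D)\lesssim1/\eps^2$. For given $\gamma$ and $\eps$, only finitely many $q$ lie in this range. Hence $n_0$ and $c$ can be chosen independently of $q$.
\end{proof}

\section{Exponential moments of spread sets}\label{sec:moment}

In this section we prove Theorem~\ref{thm:moment}. No code is involved. Throughout, $P$ is a set of $p$ points and $\tilde p=\min\{p,p^2/q\}$.

For a linearly independent set $S\subseteq P$, let $Y_S=N_{P\setminus\spn S}$. Say that distinct points $u,v\in P\setminus\spn S$ \emph{collide} if their images modulo $\spn S$ are proportional. Let $w(S)$ be the number of ordered colliding pairs. Note that $Y_\emptyset=N_P$ and $w(\emptyset)=0$.

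\begin{lem}\label{lem:second}
If $z\ge\max\{2,2p/q\}$, then
\[
q\,\E\big[Y_S^2\,\one[Y_S\ge z]\;\big|\;\xi|_S=0\big]\le4\big(\tilde p+w(S)\big).
\]
\end{lem}

\begin{proof}
Under the conditioning, $\xi$ is a uniform linear form on the quotient by $\spn S$. Each event $\xi(v)=0$ with $v\notin\spn S$ has probability $1/q$. Two such events are identical if the points collide, and independent otherwise. Hence, conditionally,
\[
\E Y_S\le\frac pq,\qquad \operatorname{Var}Y_S\le\frac{p+w(S)}q,\qquad
\E\,Y_S(Y_S-1)\le\frac{p^2}{q^2}+\frac{w(S)}q.
\]
When $Y_S\ge z$, we have both $Y_S^2\le4(Y_S-\E Y_S)^2$ and $Y_S^2\le2Y_S(Y_S-1)$. The lemma follows.
\end{proof}

The next lemma shows that a sparse random subset of a basis causes few collisions.

\begin{lem}\label{lem:collide}
Suppose $P$ has at most $h$ points on any line, where $h\ge2$. Let $B$ be a basis of $P$, and include each element of $B$ in $S$ independently with probability $\theta\le1/2$. Then
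\[
\E\,w(S)\le3\theta^2p^2+\theta ph(2+\log_hp).
\]
\end{lem}

\begin{proof}
Write the points in coordinates with respect to $B$. Fix distinct $u,v\in P$, and let $U$ be the union of their supports. For $\alpha\in\F_q^*$, let $E_\alpha=\{b\in U:u_b=\alpha v_b\}$. These sets are disjoint, and the nonzero vector $u-\alpha v$ has support $U\setminus E_\alpha$.

If $u$ and $v$ collide, then $U\setminus E_\alpha\subseteq S$ for some $\alpha$. This $E_\alpha$ is nonempty, since $u\notin\spn S$. Thus
\[
\Pr[u,v\text{ collide}]\le\sum_{\alpha:\,E_\alpha\ne\emptyset}\theta^{|U\setminus E_\alpha|}.
\]
If the sum has $j$ terms, every exponent is at least $\max\{1,j-1\}$. The terms with exponent at least $2$ therefore contribute at most $j\theta^{\max\{2,j-1\}}\le3\theta^2$.

A term with exponent $1$ means that $u-\alpha v$ is a multiple of some $b\in B$. Then $u,v,b$ are distinct and collinear, and different values of $\alpha$ give different $b$. So it remains to prove the following claim.

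\begin{claim}
At most $ph(2+\log_hp)$ triples $(u,v,b)\in P\times P\times B$ consist of distinct collinear points.
\end{claim}

Order $B$, and rescale each vector of $P$ so that its first nonzero coordinate is $1$. The rescaled vectors are still distinct. At most $2ph$ of the triples have $b$ equal to the first nonzero position of $u$ or of $v$. Indeed, that point determines $b$, and hence determines the line.

In any other triple, $u$ and $v$ are proportional outside position $b$. They therefore have the same first nonzero position, and the constant of proportionality is $1$. So they differ only in position $b$.

Let $n_b(u)$ be the number of rescaled vectors equal to $u$ outside position $b$. These lie in $\spn\{u,b\}$, so $1\le n_b(u)\le h$. The remaining triples number at most
\[
\sum_{u,b}(n_b(u)-1)\le\frac h{\ln h}\sum_{u,b}\ln n_b(u),
\]
because $(z-1)/\ln z$ is increasing for $z>1$. Now let $X$ be uniform among the rescaled vectors. As in the usual proof of Han's inequality, the chain rule for entropy gives
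\[
\frac1p\sum_{u,b}\ln n_b(u)=\sum_bH\big(X_b\mid(X_c)_{c\ne b}\big)\le\sum_bH\big(X_b\mid(X_c)_{c<b}\big)=\ln p .
\]
This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:moment})]
By the first condition in \eqref{eq:spread} and Proposition~\ref{prop:edmonds}(1), there is a random basis $B$ of $P$ that contains each point with probability at least $1/K$. Given $B$, form $S$ as in Lemma~\ref{lem:collide} with $\theta=\eps/2$. Define
\[
Z(\xi)=\E_{B,S}\Big[q^{|S|}\,\one[\xi|_S=0]\;Y_S(\xi)^2\,\one[Y_S(\xi)\ge t/2]\Big].
\]
The event $\xi|_S=0$ has probability $q^{-|S|}$. So Lemmas~\ref{lem:second} and~\ref{lem:collide} give
\begin{equation}\label{eq:Zupper}
q\,\E Z\le4V.
\end{equation}

Put $u(\xi)=(N_P(\xi)-t)/K$. Replacing the maximum over $y$ by a sum,
\begin{equation}\label{eq:split}
\E\exp\Big(\frac\nu K(N_P^*-t)_+\Big)\le1+q\,\E\big[(e^{\nu u}-1)\one[0<u\le1/\lambda]\big]+q\,\E\big[e^{\nu u}\one[u>1/\lambda]\big].
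\end{equation}
If $0<u\le1/\lambda$, then $N_P>t$ and $e^{\nu u}-1\le2\lambda u\le2\lambda N_P^2/(Kt)$. By Lemma~\ref{lem:second} with $S=\emptyset$, the middle term of \eqref{eq:split} is at most $8\lambda\tilde p/(Kt)$.

For the last term, we compare $e^{\nu u}$ with $Z$ pointwise. Fix $\xi$ with $u>1/\lambda$, and let $j=\lceil u-1/\lambda\rceil\ge1$, so that
\[
j-1+1/\lambda<u\le j+1/\lambda .
\]
In the definition of $Z$, keep only the sets $S$ of size $j$ on which $\xi$ vanishes. We bound their number, their weight, and the value of $Y_S$.

First, let $J=N_B(\xi)$. The basis $B$ has $\binom Jj\ge J-(j-1)$ such subsets, and $\E_BJ\ge N_P(\xi)/K>u$. Their expected number thus exceeds $1/\lambda$.

Second, given $B$, each such subset has weight
\[
q^j\theta^j(1-\theta)^{d-j}\ge(e^\lambda/2)^je^{-\eps d}.
\]

Third, the second condition in \eqref{eq:spread} shows that $\spn S$ contains at most $t/2+K(j-1)$ points of $P$. Hence
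\[
Y_S\ge t+Ku-t/2-K(j-1)>t/2+K/\lambda\ge(t+K)/\lambda ,
\]
where we used $\lambda\ge2$. In particular, $Y_S\ge t/2$.

Multiplying the three estimates gives
\[
Z(\xi)\ge(e^\lambda/2)^j\,e^{-\eps d}\,(t+K)^2/\lambda^3 .
\]
On the other hand, when $2e^{-\gamma\lambda/4}\le1$,
\[
e^{\nu u}\le e\cdot e^{\nu j}=e\,(e^\lambda/2)^j\big(2e^{-\gamma\lambda/4}\big)^j\le2e\cdot e^{-\gamma\lambda/4}(e^\lambda/2)^j .
\]
Combining these two bounds with \eqref{eq:Zupper}, the last term of \eqref{eq:split} is at most
\[
8e\lambda^3e^{-\gamma\lambda/4}\cdot\frac{e^{\eps d}\,V}{(t+K)^2}.
\]
The first factor is at most $1/\lambda$ once $\lambda$ is large in terms of $\gamma$.
\end{proof}

\section{Lower bounds for linear codes}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we first show that a list for the Hadamard code can be reproduced in any linear code of large dimension.

\begin{lem}\label{lem:transfer}
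Let $\Gamma\subseteq\F_q^m$, and let $f:\F_q^m\to\F_q$ be a possibly randomized function with $\Pr[\innr{x,v}=f(x)]>a$ for every $v\in\Gamma$. Then every linear code over $\F_q$ whose dimension is large enough in terms of these data has $|\Gamma|$ codewords with agreement greater than $a$ with a common word.
\end{lem}

\begin{proof}
Fix a small $\zeta>0$. View the coordinates as linear forms on the code, and group the nonzero ones into classes of proportional forms. While some class has at least $\zeta n$ members, pass to the subcode on which that class vanishes. Each step lowers the dimension by one and creates at least $\zeta n$ new zero coordinates. So there are at most $1/\zeta$ steps.

Choose $c_1,\dots,c_m$ independently and uniformly from the final subcode, and let $x_j=(c_1(j),\dots,c_m(j))$. At zero coordinates put $y_j=0$. At the others put $y_j=f(x_j)$, using fresh randomness. At nonzero coordinates the vectors $x_j$ are uniform, and two of them from different classes are independent.

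For $v\in\Gamma$, the agreement of $\sum_iv_ic_i$ with $y$ therefore has mean at least $\Pr[\innr{x,v}=f(x)]$ and variance at most $\zeta$. For small $\zeta$, Chebyshev's inequality shows that all these agreements exceed $a$ with probability at least $2/3$. If the dimension is large, the $c_i$ are also linearly independent with probability at least $2/3$. Both events then hold for some outcome.
\end{proof}

The configuration used for (a) consists of lines through a common point. It also underlies the average-radius lower bound for random linear codes in \cite{YZ}. The one used for (b) is a simple case of the subspace polynomial construction; see \cite{BKR}.

\begin{proof}[Proof (of Theorem~\ref{thm:lower})]
We apply Lemma~\ref{lem:transfer} with $a=1/q+(1-1/q)\eps$.

(a) Let $m=\lfloor1/(49q\eps^2)\rfloor\ge q$, and let $\Gamma$ consist of the nonzero multiples of the standard basis vectors of $\F_q^m$. Then $|\Gamma|=m(q-1)\ge1/(196\eps^2)$. Let $X$ count the zero entries of $x$. Put $f(x)=0$ if $X>m/q$, and let $f(x)$ be uniform in $\F_q^*$ otherwise.

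Let $\beta$ be the covariance of $\one[x_i=0]$ and $\one[f(x)=0]$. By symmetry, $\beta=\E(X-m/q)_+/m$. The variance $\sigma^2$ of $X$ is at least $m/(2q)\ge1/2$. Its fourth central moment is at most $3\sigma^4+\sigma^2\le5\sigma^4$. H\"older's inequality gives $\E|X-m/q|\ge\sigma/\sqrt5$, so $\beta\ge1/(7\sqrt{mq})\ge\eps$. Writing $\pi=\Pr[f(x)=0]$, for $\alpha\ne0$ we have
\[
\Pr[\alpha x_i=f(x)]=\Big(\frac\pi q+\beta\Big)+\frac{(1-\pi)(1-1/q)+\beta}{q-1}=\frac1q+\frac{q\beta}{q-1}>a .
\]

(b) There are $(q-1)/(s-1)$ elements of the form $\alpha=w^{s-1}$ with $w\in\F_q^*$. For each of them, the $\F_s$-linear map $z\mapsto z^s-\alpha z$ has kernel $w\F_s$, and so has image of size $q/s$. Let $\Gamma\subseteq\F_q^2$ consist of the pairs $(\alpha,\beta)$ with $\beta$ in that image. Then $|\Gamma|\ge q^2/s^2=1/(16\eps^2)$.

Put $f(x_1,x_2)=x_2(x_1/x_2)^s$ for $x_2\ne0$, and $f(x_1,0)=0$. For $(\alpha,\beta)\in\Gamma$, the equation $z^s=\alpha z+\beta$ has $s$ solutions. Hence
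\[
\Pr[\alpha x_1+\beta x_2=f(x)]\ge(1-1/q)\,s/q>a,
\]
where the last step uses $s\ge2$ and $q\ge4$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGGLZ} O.~Alrabiah, Z.~Guo, V.~Guruswami, R.~Li and Z.~Zhang. Random Reed--Solomon codes achieve list-decoding capacity with linear-sized alphabets. arXiv:2304.09445.

\bibitem{BKR} E.~Ben-Sasson, S.~Kopparty and J.~Radhakrishnan. Subspace polynomials and limits to list decoding of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory}, 2010.

\bibitem{CZ} Y.~Chen and Z.~Zhang. Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.

\bibitem{CGV} M.~Cheraghchi, V.~Guruswami and A.~Velingker. Restricted isometry of Fourier matrices and list decodability of random linear codes. \emph{SIAM J. Comput.}, 2013. arXiv:1207.1140.

\bibitem{Ed65} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

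\bibitem{Ed71} J.~Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming} 1, 1971.

\bibitem{GG} R.~Goyal and V.~Guruswami. Improved analysis of list-decodability of random linear codes: It's all about counting constraints. ECCC TR26-074, 2026.

\bibitem{GHK} V.~Guruswami, J.~H{\aa}stad and S.~Kopparty. On the list-decodability of random linear codes. \emph{IEEE Trans. Inform. Theory}, 2011.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 1974.

\bibitem{KM} Kumar and Mon. Preprint, 2026. The result is quoted as reported in \cite{Sil,YZ}.

\bibitem{LW} R.~Li and M.~Wootters. Improved list-decodability of random linear binary codes. arXiv:1801.07839.

\bibitem{MRRSW} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.

\bibitem{RW14} A.~Rudra and M.~Wootters. Every list-decodable code for high noise has abundant near-optimal rate puncturings. STOC 2014. arXiv:1310.1891.

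\bibitem{RW18} A.~Rudra and M.~Wootters. Average-radius list-recoverability of random linear codes. SODA 2018. arXiv:1704.02420.

\bibitem{Sil} S.~Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570, 2026.

\bibitem{Sri} S.~Srivastava. Improved list size for folded Reed--Solomon codes. SODA 2025.

\bibitem{Woo} M.~Wootters. On the list decodability of random linear codes with large error rates. STOC 2013. arXiv:1302.2261.

\bibitem{YZ} C.~Yuan and R.~Zhu. List size bounds for random linear codes: List decoding and average radius list decoding. arXiv:2609.01070, 2026.

\bibitem{ZP} V.~Zyablov and M.~Pinsker. List cascade decoding. \emph{Problems of Information Transmission}, 1981.

\end{thebibliography}

\appendix
\section{Useful tools}

We use two classical facts about matroids, stated here for sets of vectors.

\begin{prop}[Edmonds \cite{Ed65,Ed71}]\label{prop:edmonds}
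Let $P$ be a finite set of vectors.
\begin{enumerate}
\item If $K\ge1$ and $|A|\le K\rk A$ for all $A\subseteq P$, then some probability distribution on the bases of $P$ includes each element with probability at least $1/K$.
\item If $K$ is a positive integer and $|P\setminus A|\ge K(\rk P-\rk A)$ for all $A\subseteq P$, then $P$ has $K$ pairwise disjoint bases.
\end{enumerate}
\end{prop}

Part 2 is the base packing theorem. For part 1, the matroid polytope theorem expresses the constant vector $1/K$ as a convex combination of indicators of independent sets, and each of these sets extends to a basis.

The last result is used only for the range $q\eps<Q'$ of Theorem~\ref{thm:main}.

\begin{prop}[Yuan and Zhu \cite{YZ}]\label{prop:YZ}
Fix a prime power $q$, a radius $0<\rho<1-1/q$, and $0<\eta<1-h_q(\rho)$. Put
\[
L=\Big\lfloor\frac{q-1}{q^{\eta/(h_q(\rho)+\eta)}-1}\Big\rfloor+1 .
\]
For all sufficiently large $n$, a uniformly random subspace of $\F_q^n$ of dimension $\lfloor(1-h_q(\rho)-\eta)n\rfloor$ has the following property with probability at least $1-q^{-\Omega_{q,\rho,\eta}(n)}$: any $L$ distinct codewords have average relative distance greater than $\rho$ from every word.
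\end{prop}

Since $h_q(\rho)+\eta<1$ and $q^\eta-1\ge\eta\ln q$, this value satisfies $L-1\le q/(\eta\ln q)$.

\end{document}
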